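\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ent}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\ins}{in}

\title[Two transitions for clique lower tails]{Two phase transitions for lower tails of large cliques in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the graphon variational problem for the lower tail of the number of copies of $K_r$ in an Erd\H{o}s--R\'enyi random graph, for all sufficiently large $r$, both in the sparse limit and at fixed edge probability. There are exactly three phases. As the allowed number of cliques decreases, the minimizer is first constant, then has $r-1$ equal blocks and one small extra block, and finally loses the extra block. The first transition is of first order and the second is continuous. We also extend Chin's theorem on the replica symmetric threshold to every graph $H$ and every edge probability. Symmetry breaking occurs precisely when $H$ is not Sidorenko, and the threshold is bounded away from $1$ in terms of the degeneracy of $H$.
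\end{abstract}

\maketitle

\section{Introduction}

Fix a graph $H$ with at least one edge and a number $q\in(0,1)$, and let $N_H$ count the copies of $H$ in $G(n,p)$. We are interested in the lower tail event
\[
  \cL:=\bigl\{N_H\le q^{e(H)}\,\E N_H\bigr\}.
\]
The exponential rate of $\Pr(\cL)$ and the structure of the conditioned graph are both described by a variational problem. For fixed $p$ this is due to Chatterjee and Varadhan \cite{CV}. For $n^{-1/m_2(H)}\ll p\ll1$, where $m_2$ is the $2$-density, it is due to Kozma and Samotij \cite{KS} and Chin \cite{Chin}.

To treat the two regimes together we divide all edge probabilities by $p$ and put
\[
  h(w):=w\log w+\frac{1-pw}{p}\log\frac{1-pw}{1-p},\qquad w\in[0,1].
\]
The value $p=0$ will stand for the sparse limit, in which $h(w)=w\log w-w+1$. A graphon $W\colon[0,1]^2\to[0,1]$ has \emph{cost} $\Ent(W):=\int h(W)$ and $H$-density $t(H,W):=\int\prod_{ij\in E(H)}W(x_i,x_j)$. The problem is
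\begin{equation}\label{eq:Phi}
  \Phi(q):=\min\bigl\{\Ent(W):t(H,W)\le q^{e(H)}\bigr\},
\end{equation}
and we write $\cM_q$ for its set of minimizers, up to relabeling. One speaks of \emph{replica symmetry} when the constant graphon $q$ lies in $\cM_q$, and of \emph{symmetry breaking} otherwise.

For $p=0$ and nonbipartite $H$, Zhao \cite[Conjecture 2.4]{Zhao} conjectured that these two behaviors are separated by one threshold $q_c$. Chin \cite{Chin} proved this and showed that the transition is of first order. His argument identifies neither $q_c$ nor the minimizers below it. Huang and Li \cite{HL} then found both for the triangle at $p=0$: the threshold is $0.2096\ldots$, and below it the minimizer has two blocks of equal size. To our knowledge the problem has not been solved for any larger clique.

The triangle suggests that every minimizer for $K_{k+1}$ should be constant or have $k$ equal blocks. We determine all minimizers for large $k$, and find that this guess is wrong: a third phase lies between the two expected ones.

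\subsection{Results}

Throughout, $p_0<1$ is fixed and $p\in[0,p_0]$. All constants, including implicit ones, depend only on $p_0$.

Partition $[0,1]$ into a set $V_0$ of measure $\eps$ and sets $V_1,\dots,V_k$ of measure $(1-\eps)/k$. Let $B(\eps,a,b,u,z)$ be the graphon which, for distinct $i,j\ge1$, equals
\[
  a\text{ on }V_i\times V_i,\qquad b\text{ on }V_i\times V_j,\qquad
  u\text{ on }V_0\times V_i,\qquad z\text{ on }V_0\times V_0.
\]
The \emph{Tur\'an graphon} is the case $\eps=a=0$, $b=1$. It has no copies of $K_{k+1}$ and costs $h(0)/k$. Put $\gamma:=\sqrt{2(1-p)h(0)}$, so that $\gamma=\sqrt2$ in the sparse limit.

\begin{theorem}\label{thm:clique}
There are $k_0$ and $c>0$ such that, for $H=K_{k+1}$ with $k\ge k_0$, there exist $0<q_*<q_c<1$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $q>q_c$ then $\cM_q=\{q\}$.
\item For each $q\le q_c$ there is exactly one nonconstant minimizer $W_q$. It has the form $B(\eps,a,b,u,z)$ with $\eps,a,1-b\le e^{-ck}$. We have $\cM_q=\{W_q\}$ for $q<q_c$, and $\cM_{q_c}=\{q_c,W_{q_c}\}$.
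\item If $q\le q_*$ then $\eps=0$. On $(q_*,q_c]$ the mass $\eps$ is positive and strictly increasing in $q$, and there $u=1-\gamma k^{-1/2}+O(1/k)$ and $1-z\le e^{-c\sqrt k}$.
\item The function $\Phi$ is not differentiable at $q_c$. It is continuously differentiable on $(0,q_c)$, but is not analytic at $q_*$.
\item We have $h(q_c)=h(0)/k+O(e^{-ck})$, and
\[
  q_c=1-\frac{\gamma}{\sqrt k}+O\Bigl(\frac1k\Bigr),\qquad
  \log\log\frac1{q_*}=\gamma\sqrt k+O(\log k).
\]
\end{enumerate}
\end{theorem}

Thus \eqref{eq:Phi} reduces exactly to a minimization in five variables. By (v), the phase with the extra block fills almost all of $(0,1)$ when $k$ is large.

Our second theorem removes both hypotheses, sparsity and nonbipartiteness, from Chin's theorem, and locates the threshold. Recall that $H$ is \emph{Sidorenko} if $t(H,W)\ge(\int W)^{e(H)}$ for every graphon $W$. The \emph{degeneracy} $\dg(H)$ is the largest minimum degree of a subgraph of $H$. Put
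\[
  \kappa(q):=\frac{e(H)^2q^{2e(H)-2}}{8\cdot4^{e(H)}\,|h'(q)|^3}.
\]

\begin{theorem}\label{thm:general}
For every graph $H$ with at least one edge there is $q_c\in[0,1)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $q>q_c$ then $\cM_q=\{q\}$, and if $q<q_c$ then $\Phi(q)<h(q)$. Every nonconstant $W\in\cM_q$ satisfies $\int W\ge q+\kappa(q)$.
\item We have $q_c>0$ if and only if $H$ is not Sidorenko. In that case $\cM_{q_c}$ contains both the constant $q_c$ and a nonconstant graphon, and $\Phi$ is not differentiable at $q_c$.
\item For constants $c,C>0$ independent of $H$,
\[
  \frac{c}{\sqrt{\dg(H)}}\le1-q_c\le\frac{C}{\sqrt{\chi(H)}}.
\]
\end{enumerate}
\end{theorem}

Zhao conjectured that bipartite graphs are always replica symmetric \cite[Conjectures 2.3 and 2.5]{Zhao}, and remarked that this might survive a failure of Sidorenko's conjecture. By (ii) the two conjectures are equivalent, graph by graph. The counterexample to Sidorenko's conjecture announced in \cite{OpenAI} therefore also refutes Zhao's conjectures. None of our proofs uses that counterexample.

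Known transfer theorems turn Theorem~\ref{thm:clique} into a statement about random graphs. Write $A_G$ for the step kernel of a graph $G$.

\begin{corollary}\label{cor:graph}
Let $H=K_{k+1}$ with $k\ge k_0$, and fix $q\in(0,1)$. Suppose either that $p_n=p\in(0,p_0]$, or that $n^{-2/(k+2)}\ll p_n\ll1$ and $p=0$. Then in $G(n,p_n)$,
\[
  -\log\Pr(\cL)=(1+o(1))\binom n2p_n\Phi(q)\qquad(n\to\infty).
\]
Conditionally on $\cL$, the kernel $A_G/p_n$ converges in probability, in cut distance, to the constant $q$ if $q>q_c$ and to $W_q$ if $q<q_c$.
\end{corollary}

We have not computed $k_0$, and our proof would give a very large value. The cliques $K_4,\dots,K_{k_0}$ remain open, as does the triangle for $p>0$. Some lower bound on $k$ is necessary, since the sparse triangle problem has no third phase \cite{HL}. We also do not know whether $\dg(H)$ can be replaced by $\chi(H)$ in Theorem~\ref{thm:general}(iii).

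\subsection{Related work}

\subsubsection*{Replica symmetry}
Lubetzky and Zhao \cite{LZ} observed that Sidorenko graphs are always replica symmetric. For general $H$, Zhao \cite{Zhao} proved replica symmetry on an interval near $q=1$ which shrinks as $e(H)$ grows. From his paper we take the use of Jensen's inequality with a tangent line in the variable $\log W$, and the idea of thinning a competitor. Parts (i) and (ii) of Theorem~\ref{thm:general} follow the scheme of \cite{Chin}, with an inequality in place of Zhao's scaling identity.

\subsubsection*{Nonconstant minimizers}
Kwan and Pham \cite{KP} solved a penalized version of the sparse triangle problem with computer assistance, and this is an input to \cite{HL}. As noted in \cite{Chin}, their work also gives two-valued block optimizers for sufficiently small $q$ when $H$ is strictly $2$-balanced and edge-critical. For large cliques, Theorem~\ref{thm:clique} shows where that description ends. In the edge--triangle model, Radin and Sadun \cite{RS} proved block structure near the extremal boundary. Optimality conditions for single vertices, like the one we use, appear there and in Razborov's differential method \cite{Razborov}.

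\subsection{Proof overview}

\subsubsection*{Why there is an extra block}
Start from the Tur\'an graphon, and measure clique density in units of $(k+1)!/k^k$. Putting density $a$ inside the blocks creates about $a/2$ units and saves about $a\log(1/a)/k$ in cost. Adding a block of mass $\eps$, joined to everything with density $u$, creates about $\eps u^k$ units and saves about $2\eps(h(0)/k-h(u))$. Up to a common factor, the savings per unit are
\[
  \log\frac1a\qquad\text{and}\qquad\frac{h(0)-kh(u)}{u^k}.
\]
The maximum of the second expression is $e^{(\gamma+o(1))\sqrt k}$. So the extra block is the better choice unless the allowed clique density is doubly exponentially small.

\subsubsection*{Locating the minimizers}
The main difficulty is to show that a nonconstant minimizer is close to the Tur\'an graphon at all. Call a pair \emph{light} if $W$ is very small on it. The light pairs have measure at most about $1/k$. If their measure is noticeably smaller, a random greedy embedding which avoids them produces too many cliques. Otherwise we apply a stability form of supersaturation to an auxiliary graphon built from $h(W)$, and return to $W$ by H\"older's inequality. This gives an exponentially small error.

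\subsubsection*{Identifying the minimizers}
Every row of a minimizer minimizes one and the same functional. Near the Tur\'an graphon this leaves $k+1$ approximate types of rows. The Euler--Lagrange equation then contracts the oscillation of $\log W$ on the blocks, so the oscillation vanishes. A similar comparison of two minimizers gives uniqueness and the threshold $q_*$.

\subsection{Organization}

Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:general} proves Theorem~\ref{thm:general}. Section~\ref{sec:near} places nonconstant clique minimizers near the Tur\'an graphon, and Section~\ref{sec:blocks} finds their exact form. Section~\ref{sec:second} completes the proofs of Theorem~\ref{thm:clique} and Corollary~\ref{cor:graph}.

\subsection{Notation}

The positive constants $c,C$ may change from line to line. We write $|A|$ for Lebesgue measure and $W_x:=W(x,\cdot)$ for a \emph{row} of $W$. Pointwise statements about graphons hold almost everywhere. From Section~\ref{sec:near} on, except in the proof of Corollary~\ref{cor:graph}, asymptotic notation refers to $k\to\infty$ unless another limit is named, and is uniform in $p$, $q$ and the minimizer. We write $O(\xi)$ for a quantity that is $O(e^{-ck})$ for some $c>0$. This class is closed under fixed positive powers and under multiplication by $e^{O(\sqrt k)}$.

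\section{Preliminaries}\label{sec:prelim}

\subsection{The entropy cost}

In the cut metric the space of graphons is compact, subgraph densities are continuous, and $\Ent$ is lower semicontinuous \cite{CV,Lovasz}. Hence $\cM_q$ is nonempty and the nonincreasing function $\Phi$ is right continuous. It is also left continuous, because $\Phi(sq)\le\Ent(sW)$ for $W\in\cM_q$ and $s<1$.

Put $\ell:=-h'$ and $g(w):=w\ell(w)$, with $g(0)=0$. Then
\begin{equation}\label{eq:derivatives}
  \ell(w)=\log\frac{1-pw}{(1-p)w},\qquad
  -w\ell'(w)=\frac1{1-pw},\qquad
  g'(w)=\ell(w)-\frac1{1-pw}.
\end{equation}
So $h''\ge1$, the function $g$ is concave, and $\ell$ is a decreasing bijection from $(0,1]$ to $[0,\infty)$. We will use freely the bounds $1\le h(0)\le C$ and
\begin{equation}\label{eq:bounds}
\begin{gathered}
  \tfrac12(1-w)^2\le h(w)\le C(1-w)^2,\qquad 0\le\ell(w)-\log(1/w)\le C(1-w),\\
  h(0)-h(w)\le Cw\log(e/w),\qquad g(w)+|h(w)-h(0)(1-w)|\le C\sqrt{w(1-w)}.
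\end{gathered}
\end{equation}
Integrating $h(w)\ge h(q)-\ell(q)(w-q)+\frac12(w-q)^2$ shows that
\begin{equation}\label{eq:convex}
  \Ent(W)\le h(q)\quad\Longrightarrow\quad\|W-q\|_2^2\le2\ell(q)\Bigl(\int W-q\Bigr).
\end{equation}

\begin{lemma}\label{lem:tangent}
There are constants $w_1<1$ and $0<c_1\le1/16$ with the following property. Let $0\le s\le1-q\le c_1$ and $F:=h+sg$. Then $F(w)$ is a strictly convex function of $\log w$ for $w\in[w_1,1]$. Moreover, if $w\in(0,1]$ and $X:=\log(q/w)$ satisfies $(1-q)X\le c_1$, then
\[
  F(w)\ge F(q)-qF'(q)X+c_1\min\{X^2,1\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:derivatives}, the first two derivatives of $F$ with respect to $-\log w$ are
\[
  (1-s)g(w)+\frac{sw}{1-pw}\qquad\text{and}\qquad
  (1-s)\Bigl(\frac w{1-pw}-g(w)\Bigr)-\frac{sw}{(1-pw)^2}.
\]
Choose $w_1$ close to $1$ and then $c_1\le1-w_1$ small, so that the second derivative is at least $1/2$ on $[w_1,1]$. For $w\ge w_1$ the inequality follows from Taylor's theorem. For $w<w_1$ its left side is at least $h(w_1)$. Its right side is $O(c_1)$, since $F(q)$ and $-qF'(q)$ are $O(1-q)$. It remains to decrease $c_1$.
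\end{proof}

\subsection{Inequalities for subgraph densities}

Finner's generalized H\"older inequality \cite{Finner} says that if $J$ has maximum degree at most $D$ and $R$ is a nonnegative symmetric kernel, then
\begin{equation}\label{eq:finner}
  t(J,R)\le\Bigl(\int R^D\Bigr)^{e(J)/D}.
\end{equation}
The next lemma is from \cite[Section 3]{Chin}, where it is credited to van der Poel. We recall the proof because we also need it for bipartite $H$.

\begin{lemma}\label{lem:sidorenko}
If $\mu=\int W$ then $\mu^{e(H)}-t(H,W)\le2^{e(H)}\|W-\mu\|_2^3$.
\end{lemma}

\begin{proof}
Expand $t(H,W)=\sum_{F\subseteq E(H)}\mu^{e(H)-|F|}t(F,W-\mu)$. A term vanishes if $F$ has an isolated edge. The stars with at least two edges centered at a vertex of degree $d$ contribute $\mu^{e(H)-d}\bigl(\int(\int W_x)^d\dd x-\mu^d\bigr)\ge0$ in total. Any other nonempty $F$ contains three edges forming a graph of maximum degree two. By \eqref{eq:finner} its term is at least $-\|W-\mu\|_2^3$.
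\end{proof}

Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh \cite[Theorem 1.2]{BBCLMS} proved the following. If at least $s$ edges must be deleted from an $n$-vertex graph $G$ to make it $k$-partite, then $G$ contains at least
\[
  \frac{n^{k-1}}{e^{2k}k!}\Bigl(e(G)+s-\Bigl(1-\frac1k\Bigr)\frac{n^2}2\Bigr)
\]
copies of $K_{k+1}$. For a graphon $U$, let $\ins_k(U)$ be the infimum of $\sum_i\int_{P_i\times P_i}U$ over partitions $P_1,\dots,P_k$ of $[0,1]$. This parameter is continuous in the cut metric, so passing to a graph limit gives
\begin{equation}\label{eq:supersaturation}
  \ins_k(U)+\int U-1+\frac1k\le e^{2k}\,t(K_{k+1},U).
\end{equation}

Finally, order the vertices of $H$ and choose points $x_v$ one at a time, each uniformly from a set $N_v$ determined by the earlier points. Suppose that the measures $|N_v|$, and the resulting weights $W(x_u,x_v)$ for $uv\in E(H)$, are bounded away from zero. The sample has density $\prod_v|N_v|^{-1}$ on its support, so Jensen's inequality gives
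\begin{equation}\label{eq:greedy}
  \log t(H,W)\ge\sum_v\E\log|N_v|+\sum_{uv\in E(H)}\E\log W(x_u,x_v).
\end{equation}

\section{The threshold for an arbitrary graph}\label{sec:general}

Call $W$ a \emph{competitor at $q$} if $t(H,W)\le q^{e(H)}$, $\Ent(W)\le h(q)$ and $W\not\equiv q$. Thus $\cM_q=\{q\}$ exactly when there is no competitor.

\subsection{Replica symmetry and degeneracy}

\begin{proposition}\label{prop:degeneracy}
There is $c>0$ such that there is no competitor when $1-q\le c/\sqrt{\dg(H)}$.
\end{proposition}

\begin{proof}
Put $d:=\dg(H)$ and suppose that $W$ is a competitor. Let $\delta(x):=|\{W_x<1/2\}|$ and $\delta:=\int\delta(x)\dd x$. Let $X:=\log(q/W)$ where $W\ge1/2$, and $X:=0$ elsewhere. Since $h\ge1/8$ on $[0,1/2]$, for small $c$ we have $\delta\le8h(q)\le1/(16d)$. Lemma~\ref{lem:tangent} with $s=0$ gives $h(W)\ge h(q)+g(q)X+c_1(X^2+\mathbf 1_{W<1/2})$. Integrating,
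\begin{equation}\label{eq:meanX}
  -\int X\ge\frac{c_1}{g(q)}\bigl(\|X\|_2^2+\delta\bigr).
\end{equation}

Delete vertices of minimum degree from $H$ one by one, and let $d_v$ be the largest minimum degree seen up to and including the deletion of $v$. Then $d_v\le\min\{d,\deg v\}$, so $\sum_vd_v\le2e(H)$. Order the vertices by reversing the order of deletion. Each $v$ has at most $d_v$ earlier neighbors $u$, and these satisfy $d_u\ge d_v$. Sample $x_v$ from
\[
  N_v:=\bigl\{y:4d_v\delta(y)\le1,\text{ and }W(x_u,y)\ge1/2\text{ for all earlier neighbors }u\bigr\}.
\]
By Markov's inequality, $s_v:=1-|N_v|\le4d_v\delta+\sum_u\delta(x_u)\le1/2$. Each point therefore has conditional density at most $2$ given the past. It follows that $\E s_v\le6d_v\delta$ and $\E\log|N_v|\ge-12d_v\delta$.

For an edge $uv$, the density $\pi$ of $(x_u,x_v)$ satisfies $0\le\pi\le4$ and $\|\pi-1\|_1\le2\E s_u+2\E s_v\le24d\delta$. Hence $\|\pi-1\|_2^2\le72d\delta$, and $\E X(x_u,x_v)\le\int X+\sqrt{72d\delta}\,\|X\|_2$. Now \eqref{eq:greedy} and \eqref{eq:meanX} give
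\[
  \frac1{e(H)}\log\frac{t(H,W)}{q^{e(H)}}
  \ge-24\delta-\int X-\sqrt{72d\delta}\,\|X\|_2
  \ge\Bigl(\frac{c_1}{g(q)}-24-5\sqrt d\Bigr)\bigl(\|X\|_2^2+\delta\bigr).
\]
As $g(q)\le C(1-q)$ and $W\not\equiv q$, the right side is positive for small $c$. This contradicts feasibility.
\end{proof}

\subsection{Thinning a competitor}

For $p=0$ the following inequality is an identity of Zhao \cite{Zhao}.

\begin{lemma}\label{lem:thinning}
If $\mu:=\int W\ge q$ and $0<s<1$, then
\[
  \Ent(sW)-h(sq)\le s\bigl(\Ent(W)-h(q)\bigr)+(\mu-q)\,s\log s.
\]
\end{lemma}

\begin{proof}
Put
\[
  D(w,q):=h(w)-h(q)+\ell(q)(w-q)=\int_q^w\frac{w-y}{y(1-py)}\dd y.
\]
A change of variables shows that $D(sw,sq)\le sD(w,q)$. Integrating this inequality gives
\[
  \Ent(sW)-h(sq)\le s\bigl(\Ent(W)-h(q)\bigr)-s\bigl(\ell(sq)-\ell(q)\bigr)(\mu-q),
\]
and $\ell(sq)-\ell(q)\ge\log(1/s)$ by \eqref{eq:derivatives}.
\end{proof}

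\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $W$ be a competitor at $q$ and $\mu:=\int W$. Then $\mu>q$ by \eqref{eq:convex}. Since $\|W-\mu\|_2\le\|W-q\|_2$, Lemma~\ref{lem:sidorenko} and \eqref{eq:convex} give
\[
  e(H)q^{e(H)-1}(\mu-q)\le\mu^{e(H)}-q^{e(H)}\le2^{e(H)}\bigl(2\ell(q)(\mu-q)\bigr)^{3/2},
\]
that is, $\mu\ge q+\kappa(q)$. The graphon $sW$ is feasible at $sq$, so by Lemma~\ref{lem:thinning},
\begin{equation}\label{eq:downward}
  \Phi(sq)\le h(sq)+\kappa(q)\,s\log s<h(sq)\qquad(0<s<1).
\end{equation}
Let $q_c$ be the supremum of the $q$ at which there is a competitor, or $0$ if there is none. Part (i) follows, and Proposition~\ref{prop:degeneracy} gives the lower bound in (iii).

If $H$ is Sidorenko then every feasible graphon has $\mu\le q$, so $q_c=0$. Otherwise there are $W$ and $0<q<\int W$ with $t(H,W)\le q^{e(H)}$. By Lemma~\ref{lem:thinning}, $sW$ is a competitor at $sq$ for small $s$, so $q_c>0$.

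Suppose that $q_c>0$. For $q>q_c$ we have $\Phi(q_c)\ge\Phi(q)=h(q)$, and hence $\Phi(q_c)=h(q_c)$. Take competitors at parameters increasing to $q_c$, and a subsequential limit $W$ in the cut metric. Then $W\in\cM_{q_c}$ and $\int W\ge q_c+\kappa(q_c)$. No feasible constant has such a large integral, so $W$ is nonconstant. By \eqref{eq:downward} the left difference quotients of $\Phi$ at $q_c$ have lower limit at least $h'(q_c)+\kappa(q_c)/q_c$, while the right derivative is $h'(q_c)$. This proves (ii).

If $\chi(H)\ge3$, the Tur\'an graphon with $\chi(H)-1$ blocks is always feasible. Hence $\frac12(1-q_c)^2\le h(q_c)\le h(0)/(\chi(H)-1)$. The upper bound in (iii) is trivial when $\chi(H)=2$.
\end{proof}

\section{Nonconstant minimizers are close to the Tur\'an graphon}\label{sec:near}

From now on $H=K_{k+1}$ with $k$ large. Put $m:=\binom{k+1}2$, $t(W):=t(K_{k+1},W)$ and $\psi:=h+g/k$. Note that
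\begin{equation}\label{eq:psi}
  -\psi'(w)=\Bigl(1-\frac1k\Bigr)\ell(w)+\frac1{k(1-pw)}\ge\frac1k.
\end{equation}
Given $W$ and a measurable $f\colon[0,1]\to[0,1]$, put
\[
  t_j(f):=\int_{[0,1]^j}\prod_if(x_i)\prod_{i<i'}W(x_i,x_{i'}),\qquad T(x,y):=t_{k-1}(W_xW_y).
\]

\subsection{Optimality conditions}

\begin{lemma}\label{lem:optimality}
Let $W\in\cM_q$, $E:=\int g(W)$, $\lambda:=E/q^m$ and $M:=\Ent(W)+E/k$. Then $t(W)=q^m$ and
\begin{equation}\label{eq:EL}
  \ell(W(x,y))=\lambda T(x,y).
\end{equation}
In particular $W$ is bounded away from zero. Moreover, for every $f\colon[0,1]\to[0,1]$,
\begin{equation}\label{eq:insertion}
  \phi(f):=\int h(f)+\frac\lambda k\,t_k(f)\ge M,
\end{equation}
and almost every row satisfies
\begin{equation}\label{eq:row}
  \phi(W_x)=\int\psi(W_x)=M.
\end{equation}
\end{lemma}

\begin{proof}
If $t(W)<q^m$, then $(1-\rho)W+\rho$ is feasible and cheaper for small $\rho>0$. So $t(W)=q^m$.

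Extend $h$ and $g$ by zero to $[1,\infty)$. Then $g$ is uniformly continuous and $\frac{\mathrm d}{\mathrm ds}h(sw)=-g(sw)/s$. Hence, as $s\to1$, uniformly over graphons $W'$,
\begin{equation}\label{eq:rescale}
  \Ent(\min\{sW',1\})=\Ent(W')-\Bigl(\int g(W')+o(1)\Bigr)\log s.
\end{equation}
Let $W^\rho$ be graphons with $t(W^\rho)=q^m+O(\rho)$ and $\int g(W^\rho)\to E$ as $\rho\downarrow0$, with $k$ fixed. For $s=q\,t(W^\rho)^{-1/m}$ the graphon $\min\{sW^\rho,1\}$ is feasible. So \eqref{eq:rescale} gives
\begin{equation}\label{eq:lagrange}
  \Ent(W^\rho)-\Ent(W)+\frac\lambda m\bigl(t(W^\rho)-t(W)\bigr)\ge-o(\rho).
\end{equation}

First take $W^\rho=(1-\rho)W+\rho W'$. By convexity of $h$, \eqref{eq:lagrange} shows that $W$ minimizes $\int(h(W')+\lambda TW')$ over all graphons $W'$. Minimizing pointwise gives \eqref{eq:EL}.

Next let $W^\rho$ consist of a copy of $W$ of mass $1-\rho$ and a new block of mass $\rho$, joined to the copy by $f$. To first order the cost changes by $2\rho(\int h(f)-\Ent(W))$, and the clique density by $(k+1)\rho(t_k(f)-t(W))$. Since $(k+1)/m=2/k$, we obtain \eqref{eq:insertion}. The average of $\phi(W_x)$ is $M$, so $\phi(W_x)=M$ almost everywhere. Finally, $\lambda t_k(W_x)=\int g(W_x)$ by \eqref{eq:EL}.
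\end{proof}

Define $q_0<q_1$ by $h(q_0)=h(0)/k$ and $h(q_1)=h(0)/(2k)$. In the rest of this section and in the next, $W$ is a nonconstant minimizer at some $q\le q_1$. Our goal here is the following.

\begin{proposition}\label{prop:near}
There is a partition $P_1,\dots,P_k$ into sets of measure $1/k$ such that $W$ is at $L^1$ distance $O(\xi)$ from the Tur\'an graphon with these blocks. Moreover, both $k\Ent(W)$ and $kM$ equal $h(0)+O(\xi)$.
\end{proposition}

Put $\bar q:=\max\{q,q_0\}$. Comparison with the constant and Tur\'an graphons gives
\begin{equation}\label{eq:qbar}
  \Ent(W)\le h(\bar q)\le h(0)/k,\qquad t(W)\le\bar q^{\,m},\qquad1-\bar q\asymp k^{-1/2}.
\end{equation}
Let $\tau:=\exp(-k^{1/4})$, and call a pair \emph{light} if $W<\tau$ on it. Put $\delta(x):=|\{W_x<\tau\}|$ and $\delta:=\int\delta(x)\dd x$.

\subsection{Light pairs carry almost all of the cost}

\begin{lemma}\label{lem:light}
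We have $k\delta\ge1-o(1)$.
\end{lemma}

\begin{proof}
Fix $\zeta\in(0,1/3)$ and suppose that $k\delta\le1-3\zeta$. We derive a contradiction for large $k$. In this proof constants may depend on $\zeta$. Put $X:=\log(\bar q/W)$. On pairs that are not light $X\le k^{1/4}$, so Lemma~\ref{lem:tangent} applies there at $\bar q$, both to $h$ and to $\psi$.

If $\delta=0$, then Jensen's inequality and $t(W)\le\bar q^{\,m}$ give $\int X\ge0$. Lemma~\ref{lem:tangent} and $\Ent(W)\le h(\bar q)$ then force $X\equiv0$, although $W$ is nonconstant. So $\delta>0$.

By \eqref{eq:convex} we have $\int W-\bar q\ge c\sqrt k\,\delta$. Since $g$ is concave and $g'(\bar q)\le-1/2$, it follows that $E\le g(\bar q)-c\sqrt k\,\delta$. Therefore
\begin{equation}\label{eq:Gamma}
  \Gamma:=\psi(\bar q)-M\ge c\,\delta k^{-1/2}.
\end{equation}
Also $k\psi(\bar q)\le h(\tau)+Ck^{-1/2}$. By \eqref{eq:row} we have $h(\tau)\delta(x)\le M\le\psi(\bar q)$, so
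\[
  k\delta(x)\le1+Ck^{-1/2}.
\]
This is slightly too weak for a greedy embedding to finish, so we begin with vertices that have fewer light pairs. Let $A:=\{x:k\delta(x)\le1-\zeta\}$. By Markov's inequality, $\alpha:=1-|A|\le\min\{2k\delta,1-2\zeta\}$.

Put $j_0:=\lceil k^{3/5}\rceil$. For $j=0,\dots,k$ choose $x_{j+1}$ uniformly from $N_j$, where $N_j$ is the set of points forming no light pair with $x_1,\dots,x_j$, intersected with $A$ if $j<j_0$. Let $\beta_j:=\sum_{i\le j}\delta(x_i)$ and $s_j:=1-|N_j|$. Then
\begin{equation}\label{eq:sj}
  s_j\le\beta_j+\alpha\mathbf 1_{j<j_0}.
\end{equation}
For $j<j_0$ this gives $|N_j|\ge\zeta$. For $j\ge j_0$ we have $k\beta_j\le j-\zeta j_0+C\sqrt k$, so $|N_j|\ge(k-j+\zeta j_0/2)/k$. These bounds control the conditional density of each $x_{j+1}$, and we obtain
\begin{equation}\label{eq:Nj}
  |N_j|^{-1}\le Ck^{2/5},\qquad\E\beta_k\le C\delta k\log k.
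\end{equation}

Put $\psi_1:=-\bar q\psi'(\bar q)\asymp k^{-1/2}$. For $i\le j$, Lemma~\ref{lem:tangent} and \eqref{eq:row} give
\[
  \psi_1\int_{N_j}X(x_i,\cdot)\le\int_{N_j}\bigl(\psi(W_{x_i})-\psi(\bar q)\bigr)
  \le-\Gamma-h(\tau)\delta(x_i)+s_j\psi(\bar q).
\]
Since $\log|N_j|\ge-s_j/|N_j|$, inequality \eqref{eq:greedy} now yields
\[
  \log\frac{t(W)}{\bar q^{\,m}}\ge\sum_{j=0}^k\E\,
  \frac{j\Gamma+h(\tau)\beta_j-\bigl(\psi_1+j\psi(\bar q)\bigr)s_j}{\psi_1|N_j|}.
\]
Substitute \eqref{eq:sj}. The terms in $\Gamma$ contribute at least $c\delta k^2$, by \eqref{eq:Gamma}. The terms in $\alpha$ contribute at least $-C\alpha j_0(1+j_0k^{-1/2})\ge-C\delta k^{17/10}$. The coefficient of $-\beta_j/|N_j|$ is
\[
  \frac{\psi_1+j\psi(\bar q)-h(\tau)}{\psi_1}\le\frac{Ck^{-1/2}-(1-j/k)h(\tau)}{\psi_1}.
\]
It is at most $C$, and is positive for only $O(\sqrt k)$ values of $j$. By \eqref{eq:Nj} these terms contribute at least $-C\delta k^{19/10}\log k$. Since $\delta>0$, the total is positive, contradicting \eqref{eq:qbar}.
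\end{proof}

\subsection{From light pairs to stability}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
By Lemma~\ref{lem:light},
\begin{equation}\label{eq:soft}
  \int Wh(W)\le\Ent(W)-(1-\tau)h(\tau)\delta=o(1/k).
\end{equation}
Consider the graphon
\[
  U:=1-\frac{h(W)}{h(0)}\Bigl(1-\frac W2\Bigr).
\]
Convexity of $h$ gives $U\ge W$, and \eqref{eq:qbar} gives
\begin{equation}\label{eq:Udensity}
  \int U\ge1-\frac1k+\frac1{2h(0)}\int Wh(W).
\end{equation}

We claim that $t(U)\le e^{-3k}$. Since $t(W)\le\exp(-ck^{3/2})$, there is a constant $C_1$ such that $\theta:=C_1k^{-1/2}$ satisfies $t(W)^\theta\le e^{-4k}$. Define $R$ by $U=W^\theta R^{1-\theta}$. Where $W\le1/2$ we have $U\le\min\{1-c,C\sqrt W\}\le W^\theta$, so $R\le1$. Where $W>1/2$, put $Y:=\sqrt k(1-W)$. There $U\le\exp(-Y^2/(4kh(0)))$ and $W^{-\theta}\le\exp(2C_1Y/k)$, so
\[
  R^k\le\exp\Bigl(\frac{2C_1Y-Y^2/(4h(0))}{1-\theta}\Bigr)\le\frac32+CY^2\le\frac32+CkWh(W).
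\]
The middle inequality holds because the exponential is bounded, and is at most $3/2$ for small $Y$. By \eqref{eq:soft}, $\int R^k\le2$. H\"older's inequality and \eqref{eq:finner} give
\[
  t(U)\le t(W)^\theta\,t(R)^{1-\theta}\le e^{-4k}2^{(k+1)/2}\le e^{-3k},
\]
as claimed.

By \eqref{eq:supersaturation} and \eqref{eq:Udensity}, both $\ins_k(W)\le\ins_k(U)$ and $\int Wh(W)$ are $O(\xi)$. Cauchy--Schwarz gives $\int W(1-W)=O(\xi)$. Hence, by \eqref{eq:bounds}, $E=O(\xi)$ and $\Ent(W)=h(0)\int(1-W)+O(\xi)$. Choose a partition with $\sum_i\int_{P_i\times P_i}W=O(\xi)$. Then
\[
  \frac1k+O(\xi)\ge\int(1-W)
  =\frac1k+\sum_i\Bigl(|P_i|-\frac1k\Bigr)^2+\sum_{i\ne j}\int_{P_i\times P_j}(1-W)+O(\xi).
\]
So both sums are $O(\xi)$, and the estimates for $\Ent(W)$ and $M$ follow. Moving a set of measure $O(\xi)$ makes the parts equal.
\end{proof}

\section{Exact block structure}\label{sec:blocks}

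Put $\Pi:=k!/k^k=(k-1)!/k^{k-1}$ and $\Lambda:=\lambda\Pi$. Using \eqref{eq:psi}, define $u_*\in(0,1)$ and $\Lambda_*$ by
\[
  kh(u_*)+g(u_*)=h(0),\qquad\Lambda_*:=g(u_*)u_*^{-k}.
\]
Since $h(w)=(1-w)^2/(2(1-p))+O((1-w)^3)$, we have
\begin{equation}\label{eq:ustar}
  u_*=1-\gamma k^{-1/2}+O(1/k),\qquad\log\Lambda_*=\gamma\sqrt k+O(\log k).
\end{equation}

\subsection{The possible rows}

We will split clique integrals according to partitions with classes $1,\dots,k$ and possibly a class $0$. Such an integral has at most $k+1$ free vertices, and $T(x,y)$ also has the two roots $x,y$. A \emph{pattern} assigns a class to each free vertex. A free vertex is \emph{defective} if it lies in class $0$, or in the class of a root or of an earlier free vertex. The other free vertices lie in distinct classes, so
\begin{equation}\label{eq:patterns}
  \#\{\text{patterns with $j$ defective vertices}\}\le k!\,(k+1)^{2j}.
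\end{equation}

\begin{lemma}\label{lem:counting}
For $f\colon[0,1]\to[0,1]$ let $f_i$ be its average on $P_i$. Uniformly in $f$,
\[
  \frac{t_k(f)}\Pi=\prod_if_i+O(\xi),\qquad
  \frac{t_{k-1}(f)}\Pi=\sum_i\prod_{j\ne i}f_j+O(\xi).
\]
\end{lemma}

\begin{proof}
The average of $W$ is $1-O(\xi)$ on $P_i\times P_j$ for $i\ne j$, and is at most some $\rho=O(\xi)$ on every $P_i\times P_i$. By a union bound, the patterns without defective vertices give the main terms. A pattern with $j$ defective vertices contains at least $j/2$ disjoint pairs lying within classes. By \eqref{eq:patterns}, the patterns with $j\ge1$ contribute at most $k\Pi\sum_{j\ge1}(k+1)^{2j}\rho^{j/2}=O(\xi)\Pi$.
\end{proof}

\begin{lemma}\label{lem:rows}
There is a partition $V_0,\dots,V_k$, with $\eps:=|V_0|=O(\xi)$ and $|V_i|=1/k+O(\xi)$ for $i\ge1$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
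\item We have $\Lambda\ge(1-O(\xi))\Lambda_*$, and $\ell(W)=(1+O(\xi))\Lambda$ on $V_i\times V_i$ for $i\ge1$.
\item If $\eps>0$, then $\Lambda=(1+O(\xi))\Lambda_*$. Moreover $W=u_*+O(\xi)$ on $V_0\times V_i$ for $i\ge1$, and $1-W\le e^{-c\sqrt k}$ on $V_0\times V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $f\equiv u_*$ in \eqref{eq:insertion} gives $kh(u_*)+\Lambda(u_*^k+O(\xi))\ge h(0)-O(\xi)$. By \eqref{eq:ustar} this is the lower bound on $\Lambda$.

Let $f=W_x$ be a row. By \eqref{eq:row}, Jensen's inequality and the bound just proved,
\begin{equation}\label{eq:rowbound}
  \sum_ih(f_i)+\Lambda_*\prod_if_i\le h(0)+O(\xi).
\end{equation}

Suppose first that $f_i\ge\tau$ for all $i$, and put $X_i:=\log(u_*/f_i)$. Then $\Lambda_*\prod_if_i\ge g(u_*)(1-\sum_iX_i)$. By Lemma~\ref{lem:tangent}, the left side of \eqref{eq:rowbound} is at least $h(0)+c_1\sum_i\min\{X_i^2,1\}$. Thus $f_i=u_*+O(\xi)$ for all $i$. We put such $x$ in $V_0$.

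Suppose instead that $f_i<\tau$ for some $i$. Then \eqref{eq:rowbound} gives $\sum_{j\ne i}h(f_j)\le C\tau k^{1/4}$, so $\prod_{j\ne i}f_j\ge1/2$. Using \eqref{eq:rowbound} again,
\[
  \sum_{j\ne i}h(f_j)+\tfrac12\Lambda_*f_i\le Cf_i\log(e/f_i)+O(\xi).
\]
Either $f_i\le e^{-k}$ or $C\log(e/f_i)\le\Lambda_*/4$. In both cases $f_i=O(\xi)$, and $f_j=1-O(\xi)$ for $j\ne i$. We put such $x$ in $V_i$. Its row is within $O(\xi)$ of $1-\mathbf 1_{P_i}$ in $L^1$.

Every $x\in P_i\setminus V_i$ has $f_i\ge1/2$. So $|P_i\setminus V_i|=O(\xi)$ by Proposition~\ref{prop:near}, which gives the measures of the parts. For $x,y\in V_i$, Lemma~\ref{lem:counting} gives $T(x,y)/\Pi=1+O(\xi)$, and \eqref{eq:EL} completes (a).

Now let $\eps>0$. For $x\in V_0$, equation \eqref{eq:row} gives $kh(u_*)+\Lambda(u_*^k-O(\xi))\le h(0)+O(\xi)$, which is the upper bound on $\Lambda$. For $y\in V_i$ we get $\ell(W(x,y))=\Lambda(u_*^{k-1}+O(\xi))=\ell(u_*)+O(\xi)$, and so $W(x,y)=u_*+O(\xi)$. Using this for two points $x,y\in V_0$, we find
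\[
  1-W(x,y)\le\ell(W(x,y))=\Lambda\bigl(ku_*^{2k-2}+O(\xi)\bigr)\le e^{-c\sqrt k}.\qedhere
\]
\end{proof}

\subsection{The oscillation vanishes}

The multiplier $\Lambda$ is unbounded as $q\to0$, so we need to measure errors against it. Call a quantity \emph{tiny} if its product with $\Lambda^A$ is $o(1)$ for every fixed $A$. The letter $\varsigma$ denotes nonnegative tiny quantities. Since $\Lambda\ge e^{c\sqrt k}$, both $k$ and $u_*^{-k}$ are at most $\Lambda^C$.

\begin{proposition}\label{prop:blocks}
We have $W=B(\eps,a,b,u,z)$, where $\eps$, $a$ and $1-b$ are tiny and are $O(\xi)$.
\end{proposition}

\begin{proof}
For distinct $i,j\ge1$, call a pair in $V_i\times V_i$ \emph{inner}, a pair in $V_i\times V_j$ \emph{crossing}, and a pair between $V_0$ and $V_i$ \emph{mixed}. Let $\eta$ be the sum of $\eps$ and the essential supremum of $W$ on inner pairs. By Lemma~\ref{lem:rows}, this supremum is at most $e^{-\Lambda/2}$, and $\Lambda=e^{O(\sqrt k)}$ if $\eps>0$. So $\eta$ is tiny, and $\eta\Lambda=O(\xi)$.

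A pattern with $j$ defective vertices contributes at most $2k^{1-k}(k\eta)^j$ to $T(x,y)$. By \eqref{eq:patterns}, the patterns with $j\ge1$ contribute $O(k^4\eta\Lambda)$ in total to $\lambda T(x,y)$, which is tiny. For a crossing pair there are no other patterns. So on crossing pairs $1-W\le\ell(W)=O(k^4\eta\Lambda)$.

If $\eps>0$, any two rows $f,f'$ from $V_0$ minimize $\phi$ and take values in $[w_1,1]$. We have $t_k(\sqrt{ff'})\le\frac12(t_k(f)+t_k(f'))$. The strict convexity in Lemma~\ref{lem:tangent} would therefore give $\phi(\sqrt{ff'})<M$ if $f\ne f'$. So all rows from $V_0$ equal one function $f^0$, and by symmetry $W$ is constant on $V_0\times V_0$.

Let $\omega_a,\omega_b,\omega_u$ be the essential oscillations of $\log W$ over all inner, all crossing and all mixed pairs, with $\omega_u=0$ if $\eps=0$. Put $\omega_V:=\max_{i,j\ge1}\log(|V_i|/|V_j|)$ and $\omega:=\omega_a+\omega_b+\omega_u+\omega_V<\infty$. We must show that $\omega=0$.

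Take two pairs $(x,y)$ and $(x',y')$ of the same kind, and match their patterns by a permutation of the classes $1,\dots,k$. Matched contributions to $T(x,y)$ and $T(x',y')$ always differ by a factor of at most $\exp(k^2\omega)$. For patterns without defective vertices we can do better. If the pairs are inner, only crossing edges occur, and the exponent improves to $k^2(\omega_b+\omega_V)$. If $x\in V_0$ and $y\in V_i$, the contribution is $\prod_{j\ne0,i}\int_{V_j}f^0$ times a weighted average of products of crossing weights. Changing $i$ changes only one factor of this product, so the exponent improves to $\omega_u+k^2(\omega_b+\omega_V)$.

By \eqref{eq:derivatives}, the oscillation of $\log W$ is at most that of $\ell(W)=\lambda T$. The value of $\lambda T$ is tiny on crossing pairs, at most $2\Lambda$ on inner pairs, and at most $1/2$ on mixed pairs. Summing over patterns and using $1-e^{-s}\le s$, we obtain
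\begin{equation}\label{eq:osc}
\begin{gathered}
  \omega_b\le\varsigma\omega,\qquad
  \omega_a\le2\Lambda k^2(\omega_b+\omega_V)+\varsigma\omega,\\
  \omega_u\le\tfrac12\omega_u+k^2(\omega_b+\omega_V)+\varsigma\omega.
\end{gathered}
\end{equation}

It remains to bound $\omega_V$. For $x\in V_i$ with $i\ge1$, let $I_x$ and $J_x$ be the averages of $\psi(W_x)$ over inner and crossing pairs. Then $I_x-J_x\ge1/2$, and \eqref{eq:row} reads
\[
  |V_i|\,(I_x-J_x)=M-(1-\eps)J_x-\eps\psi(f^0(x)),
\]
where the last term is absent if $\eps=0$. Since $|w\psi'(w)|\le C\sqrt w$, the oscillations of $I_x$, $J_x$ and $\psi(f^0(x))$ over all these $x$ are at most $C\sqrt\eta\,\omega_a$, $C\omega_b$ and $C\omega_u$. Hence $\omega_V\le Ck\omega_b+\varsigma\omega$. Together with \eqref{eq:osc} this gives $\omega\le\varsigma\omega$, so $\omega=0$.
\end{proof}

\section{Uniqueness and the second transition}\label{sec:second}

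\subsection{Comparing two minimizers}

Write $\bv=(\eps,a,b,u,z)$. For the graphon $B(\bv)$, let $T_a,T_b,T_u,T_z$ be the values of $T/\Pi$ on the pairs of weight $a,b,u,z$, and let $Q:=t(B(\bv))/((k+1)\Pi)$. These are polynomials in $\bv$. By Lemma~\ref{lem:optimality}, a minimizer satisfies
\begin{equation}\label{eq:main}
  \ell(a)=\Lambda T_a,\qquad\ell(b)=\Lambda T_b,\qquad
  M=\frac{1-\eps}k\bigl(\psi(a)+(k-1)\psi(b)\bigr)+\eps\psi(u),
\end{equation}
and, if $\eps>0$, also
\begin{equation}\label{eq:extra}
  \ell(u)=\Lambda T_u,\qquad\ell(z)=\Lambda T_z,\qquad M=(1-\eps)\psi(u)+\eps\psi(z).
\end{equation}

A pattern with $j$ defective vertices contributes a term divisible by a monomial of degree $j$ in $k\eps$ and $a$, and all exponents are at most $k^2$. By \eqref{eq:patterns}, the five polynomials and their partial derivatives of order at most two are therefore bounded by $k^C$ when $\bv\in[0,1]^5$ and $\eps,a\le k^{-4}$. Next, $T_b$ and $Q$ vanish when $\eps=a=0$, and $z$ occurs only in terms divisible by $\eps$. At $\eps=a=0$, $b=1$, counting patterns with one defective vertex gives $\partial_aQ=1/2$ and $\partial_\eps Q=u^k$. So wherever $\eps$, $a$ and $1-b$ are tiny, the following quantities are tiny too:
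\begin{equation}\label{eq:tiny}
\begin{gathered}
  T_b,\qquad\partial_aQ-\tfrac12,\qquad\partial_\eps Q-u^k,\qquad\partial_zT_u,\qquad\partial_zT_z,\\
  \text{and the derivatives of $T_b$ and $Q$ in $b$, $u$ and $z$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:compare}
Let $B(\bv)$ and $B(\bv')$ be nonconstant minimizers at $q\le q'\le q_1$, given by Proposition~\ref{prop:blocks}, with multipliers $\Lambda$ and $\Lambda'$. Suppose that $\eps\ge\eps'$, and if $\eps=0$ suppose also that $\Lambda\le\Lambda'$. Then $B(\bv)=B(\bv')$, and in particular $q=q'$.
\end{lemma}

\begin{proof}
A prime on $M$, $Q$ or one of the $T$'s refers to the second minimizer. We fix the unused parameters by setting $(u,z):=(u_*,1)$ if $\eps=0$, and $(u',z'):=(u,z)$ if $\eps'=0$. By Lemma~\ref{lem:rows} we have $\Lambda\le2\Lambda'$ in all cases. So \eqref{eq:tiny} applies, relative to $\Lambda$, on the whole segment from $\bv$ to $\bv'$. Write $X\lesssim Y$ for $X\le\Lambda^CY$, and put
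\[
  \Delta:=|\eps-\eps'|+|a-a'|+|b-b'|.
\]
We first claim that
\begin{equation}\label{eq:step1}
  |u-u'|+|z-z'|\lesssim\Delta,\qquad\Lambda-\Lambda'\lesssim\Delta,\qquad
  \text{and}\quad|\Lambda-\Lambda'|\lesssim\Delta\ \text{ if }\eps'>0.
\end{equation}
This is trivial if $\eps'=0$ and $\Lambda\le\Lambda'$. Otherwise $\eps>0$ and $\Lambda'\le2\Lambda$. Then $|\psi'|\le C\Lambda$ between $a$ and $a'$, so \eqref{eq:main} gives $|M-M'|\lesssim\Delta+\varsigma|u-u'|$.

If $\eps'>0$, use the equations in \eqref{eq:extra} for both minimizers. The third, with \eqref{eq:psi}, gives $|u-u'|\lesssim\Delta+\varsigma|z-z'|$. The first, with $T_u,T_u'\ge\Lambda^{-2}$, gives the same bound for $|\Lambda-\Lambda'|$. The second then gives the same bound for $|z-z'|$, and \eqref{eq:step1} follows.

If $\eps'=0$, apply \eqref{eq:insertion} to the second minimizer with $f\equiv u$. This gives
\[
  kM'\le kh(u)+u\Lambda'T_u'=k\psi(u)-u(\Lambda T_u-\Lambda'T_u').
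\]
Here $|\psi(u)-M|\le C\eps\le C\Delta$ by \eqref{eq:extra}, and $|T_u-T_u'|\lesssim\Delta$. Hence $(\Lambda-\Lambda')T_u\lesssim\Delta$, which completes the proof of \eqref{eq:step1}.

By Lemma~\ref{lem:rows}(a) we have $T_a'\in[1/2,2]$, and \eqref{eq:main} gives
\begin{equation}\label{eq:adifference}
  \ell(a)-\ell(a')=(\Lambda-\Lambda')T_a'+\Lambda(T_a-T_a')\lesssim\Delta.
\end{equation}
If $a'>a$, the left side is at least $(a'-a)/a'$. Thus $a'-a\le\varsigma\Delta$ in every case. On the other hand, $q\le q'$ and \eqref{eq:tiny} give
\[
  0\le Q'-Q\le\tfrac12(a'-a)-\tfrac12u_*^k(\eps-\eps')+\varsigma\Delta.
\]
Since $\eps\ge\eps'$, these two inequalities imply
\begin{equation}\label{eq:step2}
  |\eps-\eps'|+|a-a'|\le\varsigma\Delta.
\end{equation}

Finally,
\[
  |b-b'|\le|\ell(b)-\ell(b')|\le\Lambda|T_b-T_b'|+|\Lambda-\Lambda'|\,T_b'.
\]
The first term is at most $\varsigma\Delta$ by \eqref{eq:tiny}, \eqref{eq:step1} and \eqref{eq:step2}. By \eqref{eq:step1} so is the second, unless $\eps'=0$ and $\Lambda'>\Lambda$. In that case $T_b'\le k^Ca'$. Since $a'(\ell(a')-\ell(a))\le C|a-a'|$, the identity in \eqref{eq:adifference} gives $a'(\Lambda'-\Lambda)\le C|a-a'|+\varsigma\Delta$, and the second term is again at most $\varsigma\Delta$. Therefore $\Delta\le\varsigma\Delta$. So $\Delta=0$, and $\bv=\bv'$ by \eqref{eq:step1}.
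\end{proof}

\subsection{The phase diagram}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $q_c>0$ be given by Theorem~\ref{thm:general}. That theorem gives (i), the first statement of (iv), and a nonconstant minimizer at every $q\le q_c$. A nonconstant minimizer at $q_1$ would cost more than $h(q_1)$ by Proposition~\ref{prop:near}, so $q_c<q_1$. The same proposition at $q_c$ gives $h(q_c)=h(0)/k+O(\xi)$, and Taylor expansion gives the formula for $q_c$.

Two nonconstant minimizers at the same $q$ can be ordered so that Lemma~\ref{lem:compare} applies. With Proposition~\ref{prop:blocks} this proves (ii). Write $\eps(q)$ for the mass of the extra block of $W_q$. The lemma also shows that if $\eps(q)>0$ and $q<q'\le q_c$, then $\eps(q')>\eps(q)$.

By \eqref{eq:tiny} we have $Q\asymp a+u_*^k\eps$. Also $\log(1/Q)=m\log(1/q)+O(k)$, and $\log(1/a)=(1+o(1))\Lambda$. So Lemma~\ref{lem:rows} gives
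\[
  m\log\frac1q\ge(1-o(1))\Lambda_*\ \text{ if }\eps(q)=0,\qquad
  m\log\frac1q\le(1+o(1))\Lambda_*\ \text{ if }\eps(q)>0.
\]
Since $m\log(1/q_c)=O(k^{3/2})=o(\Lambda_*)$, the number $q_*:=\inf\{q:\eps(q)>0\}$ lies in $(0,q_c)$ and satisfies $m\log(1/q_*)=(1+o(1))\Lambda_*$. With \eqref{eq:ustar} this completes (v).

If $q_j\to q$ in $(0,q_c]$, any limit of the parameters of $W_{q_j}$ defines a nonconstant minimizer at $q$, because $\Phi$ is continuous. That minimizer is $W_q$. Approaching $q_*$ from below shows that $W_{q_*}$ has only $k$ distinct rows, so $\eps(q_*)=0$. Together with Lemma~\ref{lem:rows}(b), this proves (iii).

The same argument shows that $E(q):=\int g(W_q)$ is continuous. By \eqref{eq:rescale}, $\Phi(q')\le\Phi(q)-(E(q)+o(1))\log(q'/q)$ as $q'/q\to1$. Exchanging $q$ and $q'$ gives $q\Phi'(q)=-E(q)$, so $\Phi$ is continuously differentiable on $(0,q_c)$.

It remains to show that $\Phi$ is not analytic at $q_*$. Set $\eps=0$ and consider $F(a,b):=\ell(b)T_a-\ell(a)T_b$. It vanishes at the parameters of $W_q$ for $q\le q_*$, and these lie in $(0,1)^2$ by \eqref{eq:main}. At $q_*$ we have $\partial_bF\le-1/3$ by \eqref{eq:tiny}, and $|\partial_aF|\le\Lambda^C$ because $T_b\le k^Ca$. So near this point $\{F=0\}$ is an analytic curve $b(a)$, along which $\mathrm dQ/\mathrm da>0$ by \eqref{eq:tiny}. We may therefore parametrize the curve analytically by $q$ near $q_*$, so that its graphons have clique density $q^m$. Their cost is analytic in $q$ and equals $\Phi(q)$ for $q\le q_*$. For $q>q_*$ it exceeds $\Phi(q)$, since the minimizer has $\eps>0$. This completes (iv).
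\end{proof}

\subsection{The conditioned random graph}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
We have $m_2(K_{k+1})=(k+2)/2$. In the sparse case, the formula for the rate is due to \cite{KS}, in the form given in \cite[Section 2]{Chin}. By \cite[Section 5]{Chin}, the cut distance from $A_G/p_n$ to $\cM_q$ tends to zero in conditional probability. For fixed $p$, the same two statements follow from the large deviation principle of \cite{CV} and the continuity of $\Phi$. Here one may restrict to edge probabilities at most $p$, because truncating at $p$ lowers the relative entropy and does not raise the clique density. Theorem~\ref{thm:clique} identifies $\cM_q$.
\end{proof}

\end{document}
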